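\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}
\newtheorem*{openprob}{Open Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\mir}{^{\leftrightarrow}}
\newcommand{\cn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Hard hexagons and critical points]{Hard hexagons, critical points, and polynomial-time sampling in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

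\begin{abstract}
We give counting and sampling algorithms for two-dimensional lattice models that use no high- or low-temperature expansion. They rely instead on the rate at which the free energy of a cylinder converges. We obtain an FPTAS and a polynomial-time sampler for the hard hexagon model on rectangular tori at every non-critical fugacity, which answers a question of Helmuth, Perkins, and Regts. We also obtain both algorithms on even tori for every reflection symmetric model on the square lattice with finite central charge. This condition allows the model to be critical, and we verify it at the tricritical point of interacting hard squares.
\end{abstract}

\maketitle

\section{Introduction}

Two general methods give efficient algorithms for lattice spin systems. At high temperature one uses decay of correlations under arbitrary boundary conditions. At low temperature one uses the algorithmic Pirogov--Sinai theory of Helmuth, Perkins, and Regts~\cite{HPR}. For most models these methods leave a wide interval of parameters uncovered, and the phase transition lies in that interval.

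The hard hexagon model shows how wide the interval can be. Baxter~\cite{Bax80} solved the model and found a single transition, at fugacity
\[
z_c=\tfrac12(11+5\sqrt5)\approx 11.09 .
\]
Correlation decay algorithms stop below fugacity $1$, and contour methods require a very large fugacity. An open problem in~\cite[Section~7.4]{HPR} asks for efficient counting and sampling at all $z\ne z_c$. We solve this problem on the torus.

\begin{theorem}\label{thmHex}
For every $z>0$ with $z\neq z_c$ there is an FPTAS and an efficient sampling algorithm for the hard hexagon model at fugacity $z$ on rectangular tori.
\end{theorem}

The algorithm is the same on both sides of the transition and needs no description of the phases. Its analysis uses an estimate for the free energy of a long cylinder. Our second main result, Theorem~\ref{thmMain}, shows that for models with two reflection symmetries a much weaker estimate suffices, namely the one predicted to hold \emph{at} a critical point.

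We use the following notions of approximation.

\begin{defn}
An \emph{FPTAS} for a partition function $Z$ is a deterministic algorithm that, given $\eps>0$, outputs $\hat Z$ with $|\hat Z-Z|\le\eps Z$. An \emph{efficient sampling algorithm} outputs a configuration whose law is within total variation distance $\eps$ of the Gibbs measure. Both must run in time polynomial in $1/\eps$ and the number of vertices.
\end{defn}

\subsection{Hard hexagons}

Let $n\ge3$ and let $m\ge4$ be even. The \emph{rectangular torus} of the triangular lattice has vertex set $(\Z/n\Z)\times(\Z/m\Z)$. Its edges are those of the square lattice, together with edges from $(x,j)$ to $(x+1,j\pm1)$ for odd $j$. The vertices with a given $j$ form a \emph{line}. The hard hexagon model at fugacity $z$ gives an independent set $I$ of this graph the weight $z^{|I|}$. We write $Z^{\rm hex}_{n,m}$ for the total weight. Theorem~\ref{thmHex} holds for all such $n$ and $m$. In particular, $n$ need not be a multiple of the period of the crystal.

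\subsubsection{Related results}

Weitz's algorithm~\cite{Weitz} applies to the triangular lattice for $z<5^5/4^6\approx0.763$. Sinclair, Srivastava, \v Stefankovi\v c, and Yin~\cite{SSSY} extended the range to about $0.96$. At very large $z$ there is a convergent expansion due to Jauslin and Lebowitz~\cite{JL}, to which the method of~\cite{HPR} is expected to apply. We know of no earlier polynomial-time algorithm between these two ranges.

\subsection{Models with finite central charge}

A \emph{face weight} is a function $w\colon[q]^4\to[0,\infty)$, not identically zero, of the spins at the corners of a unit square. It is \emph{reflection symmetric} if it is invariant under the horizontal and vertical reflections of the square. The weight of a spin configuration on the $m\times k$ torus is the product of $w$ over all faces, and $Z_{m,k}$ is the total weight. Examples include the hard-core model, ferromagnetic and antiferromagnetic Potts models, proper colorings, and versions of these with diagonal interactions.

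For even $m$, let $\tau_m$ be the larger of the norms of the row and column transfer matrices on a ring of $m$ sites, and let $\kappa=\lim_m\tau_m^{1/m}$. The limit exists by Lemma~\ref{lemChess} below.

\begin{defn}
A reflection symmetric face weight has \emph{finite central charge} if there is a constant $c\geq 0$ such that
\begin{equation}\label{eqFCC}
\log\tau_m\le m\log\kappa+\frac cm\qquad\text{for } m=4,8,16,\dots
\end{equation}
\end{defn}

The name comes from the prediction of~\cite{Affleck,BCN}: at an isotropic conformal critical point, $m(\log\tau_m-m\log\kappa)$ tends to $\pi/6$ times the central charge. When the correlation length is finite, this quantity is expected to decay exponentially.

\begin{theorem}\label{thmMain}
For every reflection symmetric face weight with finite central charge there is an FPTAS and an efficient sampling algorithm on the tori $(\Z/n\Z)^2$ with $n$ even.
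\end{theorem}

The theorem assumes neither monotonicity nor spatial mixing, and it allows hard constraints. We verify its hypothesis for Baxter's interacting hard squares~\cite{BP83}. This is the hard-core model on $\Z^2$ with an extra factor $e^L$ for each diagonally adjacent pair of particles, taken on the integrable curve $z=(1-e^{-L})^2/(e^{2L}-2e^L)$. The curve has an elliptic parametrization, recalled in Section~\ref{secBaxter}. It contains a line of three-phase coexistence which ends at the tricritical point $e^L=3+\sqrt5$.

\begin{theorem}\label{thmTri}
Baxter's interacting hard squares have finite central charge. Hence they admit an FPTAS and an efficient sampling algorithm on even tori, including at the tricritical point.
\end{theorem}

\subsubsection{Related results}

Efficient algorithms at a transition point are known for particular models. Examples are the Ising model~\cite{JS,LS}, the planar three-state Potts model~\cite{GL}, and the Potts model with many colors~\cite{BCHPT}. Planarity alone does not help in general, since approximation is NP-hard for some two-spin systems on planar graphs~\cite{GZ}. For general log-supermodular models on $N$ variables, Liu and Yin~\cite{LY} recently obtained running time $\exp(\tilde O(N^{1/3}))$. For quantum chains with polynomially many low-energy states there is a quasi-polynomial algorithm~\cite{ALVV}.

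The algorithm behind Theorem~\ref{thmMain} belongs to the family of tensor renormalization methods~\cite{LN,Xie}. The idea of replacing their truncation step by unbiased random sampling is due to Ferris~\cite{Ferris}. We prove that a version of this method samples and counts in polynomial time.

\subsection{Overview of the algorithms}

Both algorithms cut the torus into pieces. A cut carries exponentially many configurations, and we keep a weighted sample of polynomially many of them. We call this \emph{thinning}. The new weights are non-negative and unbiased, so the thinned model can be used for sampling as well as counting.

For hard hexagons we cut along lines at distance $O(\log n)$ from one another. The strips between the cuts can be handled exactly. Thinning is accurate if the transfer matrix of a strip has trace at most polynomially larger than its norm. This trace is the partition function of a narrow torus, which we estimate from a functional equation of Baxter and Pearce~\cite{BP82}.

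At a critical point strips of logarithmic width do not suffice. There we merge squares repeatedly and thin their sides after each merge. The error is controlled by the Euclidean norm of the partition function of a square, viewed as a function of its boundary condition. We show that this norm, suitably normalized, is controlled by the four corners, and that under~\eqref{eqFCC} each doubling costs a corner only a constant factor. This is a rigorous counterpart of the logarithmic corner term of Cardy and Peschel~\cite{CP}. The inequalities we use hold for arbitrary tensors, so they remain available after thinning.

\subsection{Organization and conventions}

Section~\ref{secThin} introduces thinning. Sections~\ref{secCells} and~\ref{secAlg} prove Theorem~\ref{thmMain}. Section~\ref{secBaxter} estimates cylinder free energies and proves Theorem~\ref{thmTri}. Section~\ref{secHex} proves Theorem~\ref{thmHex}, and Section~\ref{secConc} discusses what remains open.

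The model is fixed throughout, and the exponents in the running times depend on it. We take $\eps<1/2$. We count arithmetic operations; Remark~\ref{remBits} treats bit complexity. We write $\|\cdot\|_2$ for the Euclidean norm of an array, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_{S_k}$ for the Schatten $k$-norm.

\section{Thinning and sampling}\label{secThin}

Let $(p_i)_{i\in I}$ be positive numbers with sum at most $1$, and let $K$ be a positive integer. A \emph{thinning} is a vector of multipliers
\[
\rho_i=\frac{N_i}{Kp_i},
\]
where the $N_i$ are non-negative integers with sum at most $K$. At most $K$ multipliers are non-zero. For the \emph{random thinning}, make $K$ independent draws, each of which returns $i$ with probability $p_i$ and returns nothing with the remaining probability. Let $N_i$ count the draws that return $i$. Then $\E\rho_i=1$.

The next lemma is Maurey's empirical method~\cite{Pisier}.

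\begin{lemma}\label{lemMaurey}
Let $(g_i)_{i\in I}$ be vectors and put $V=\sum_i\|g_i\|_2^2/p_i$. The random thinning satisfies
\[
\E\Big\|\sum_i(\rho_i-1)g_i\Big\|_2^2\le V/K .
\]
Given the inner products of the $g_i$, a thinning with squared error at most $V/K$ can be found deterministically in time polynomial in $K$ and $|I|$.
\end{lemma}

\begin{proof}
The vector $K\sum_i(\rho_i-1)g_i$ is a sum of $K$ independent centered vectors, each with second moment at most $V$. Adding one of them to a fixed vector increases the squared norm by at most $V$ on average. For the deterministic statement, choose the best outcome of each draw in turn.
\end{proof}

\begin{lemma}\label{lemSample}
Let $F\ge0$ be a function on a finite set, with sum $Z>0$. Let $\hat F\ge0$ be a random function with sum $\hat Z$. Suppose that $\E\hat F=F$, and that the event $\mathcal G=\{|\hat Z-Z|\le\eps Z\}$ has probability at least $1-\eps$. Draw $x$ from $\hat F/\hat Z$, choosing $x$ arbitrarily if $\hat Z=0$. Then the law of $x$ is within total variation distance $3\eps$ of $F/Z$.
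\end{lemma}

\begin{proof}
Both laws dominate the measure $\E[\hat F\mathbf 1_{\mathcal G}]/((1+\eps)Z)$. Its mass is at least $(1-\eps)^2/(1+\eps)\ge1-3\eps$.
\end{proof}

\section{Cells and their norms}\label{secCells}

A \emph{cell} is a real array with four indices, called its left, right, bottom, and top \emph{legs}. Two legs with the same index set can be joined into a \emph{bond} by summing over their common value. Joining the right leg of $A$ to the left leg of $A'$ gives a cell $A\boxplus A'$, whose bottom and top indices are pairs. Vertical gluing is defined in the same way. The mirror image $A\mir$ is obtained by exchanging the left and right legs, and there is also a vertical mirror image. Every statement below has a version with the two directions exchanged.

We will often use a consequence of the Cauchy--Schwarz inequality: if no bond of a network joins an array to itself, then the Euclidean norm of the network is at most the product of the Euclidean norms of its arrays.

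\subsection{Chessboard norms}

For even $m$ and $k$, tile a torus of $m$ columns and $k$ rows with copies of $A$, so that adjacent copies are mirror images. Let $Z_{m,k}(A)$ be the value of this network, and put
\[
|A|_{m,k}=Z_{m,k}(A)^{1/mk}.
\]
One row of the tiling defines a matrix $X_m(A)$ from its bottom indices to its top indices. The next row is its transpose, so
\begin{equation}\label{eqSchatten}
|A|_{m,k}^m=\|X_m(A)\|_{S_k}.
\end{equation}
We allow one of $m,k$ to be infinite by taking a limit. Thus $|A|_{m,\infty}^m=\|X_m(A)\|$.

The following is the chessboard estimate~\cite{FILS} in tensor form. See~\cite{CL} for norms defined by reflections, and~\cite{CW} for the monotonicity in part~(iii).

\begin{lemma}\label{lemChess}\leavevmode
\begin{enumerate}[(i)]
\item The value of an $m\times k$ torus of arbitrary cells $A_{ij}$ has modulus at most $\prod_{i,j}|A_{ij}|_{m,k}$.
\item $|A\boxplus A'|_{m,k}\le|A|_{2m,k}|A'|_{2m,k}$, with equality if $A'=A\mir$.
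\item $|\cdot|_{m,k}$ satisfies the triangle inequality, is non-increasing in $m$ and $k$, and is at most $\|\cdot\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_j$ be the matrix of row $j$. H\"older's inequality gives $|\Tr X_1\cdots X_k|\le\prod_j\|X_j\|_{S_k}$. The number $\|X_j\|_{S_k}^k$ is the value of the torus obtained by reflecting row $j$ repeatedly. Applying H\"older's inequality to the columns of that torus bounds it by $\prod_i|A_{ij}|_{m,k}^k$. This proves (i).

Part (ii) follows by viewing the tiling by $A\boxplus A'$ as a $2m\times k$ torus. The triangle inequality follows by expanding $Z_{m,k}(A+A')$ and applying (i) to each term. Monotonicity follows from~\eqref{eqSchatten}, and $|A|_{2,2}\le\|A\|_2$ by Cauchy--Schwarz.
\end{proof}

\subsection{Corner norms}

Mark one corner of $A$. Reflect $A$ across the two sides that do not contain this corner. The result is a $2\times2$ block $A^\square$ whose four corners are copies of the marked one. Define
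\[
\cn A=\|A^\square\|_2^{1/4}.
\]
Thus $\cn A^8$ is the value of a closed network of eight copies of $A$. It consists of a front block and a back block joined along their boundaries, and we call it the \emph{pillow} of $A$.

\begin{lemma}\label{lemCorner}
Let $Q$ be a $2\times2$ block of cells $A_1,\dots,A_4$, each marked at the corner it shares with $Q$. Then
\begin{equation}\label{eqHS}
\|Q\|_2\le\cn{A_1}\cn{A_2}\cn{A_3}\cn{A_4}.
\end{equation}
If $|A_i|_{4,\infty}\le C$ and $|A_i|_{\infty,4}\le C$ for all $i$, and $Q$ is marked at the corner of $A_1$, then
\begin{equation}\label{eqGrow}
\cn Q\le C^3\cn{A_1}.
\end{equation}
\end{lemma}

\begin{proof}
Any matrices $M$ and $N$ for which $MN$ is defined satisfy
\[
\|MN\|_2^2=\Tr(M^TM\,NN^T)\le\|MM^T\|_2\|N^TN\|_2 .
\]
Apply this to the left and right halves of $Q$, and then to the bottom and top halves of the two resulting blocks. This gives~\eqref{eqHS}.

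For~\eqref{eqGrow}, first consider $A\boxplus A'$, with the marked corner on the left side of $A$. Its pillow consists of four vertical rings, each with two cells in front and two behind. Let $Y$ and $Y'$ be the matrices of the rings made from $A$ and $A'$, acting from left to right. Let $v$ be the vector that identifies the front and back indices at the left end. The right half of the pillow is the mirror image of the left half, so
\[
\cn{A\boxplus A'}^8=\|Y'Yv\|_2^2\le\|Y'\|^2\,\|Yv\|_2^2=|A'|_{\infty,4}^8\,\cn A^8 .
\]
Use this once to attach the horizontal neighbor of $A_1$, at the cost of a factor $C$. Use its vertical version to attach the other row of $Q$. By Lemma~\ref{lemChess}, that row has $|\cdot|_{4,\infty}$ norm at most $C^2$.
\end{proof}

\subsection{Thinning a bond}

Suppose the right leg of $A$ is joined to the left leg of $A'$, with index set $I$, and that both cells are non-zero. Let $A_i$ and $A_i'$ be the slices at $i\in I$, and put
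\[
\alpha_i=\|A_i\|_2^2/\|A\|_2^2,\qquad \alpha'_i=\|A'_i\|_2^2/\|A'\|_2^2 .
\]
Let $p_i$ be the largest power of $1/2$ that is at most $(\alpha_i+\alpha_i'+1/|I|)/3$. Given a thinning $\rho$, multiply $A_i$ and $A_i'$ by $\sqrt{\rho_i}$ and discard the indices with $\rho_i=0$. Call the new cells $\hat A$ and $\hat A'$.

We track seven arrays for each $i$. Three are $A_i\otimes A_i'$, $A_i\otimes A_i$, and $A'_i\otimes A_i'$. The other four come from the last two by joining either the two bottom legs or the two top legs. The thinning is \emph{$\gamma$-accurate} if $\|\sum_i(\rho_i-1)g_i\|_2\le\gamma$ for each of these seven families $(g_i)$.

\begin{lemma}\label{lemBond}
Suppose that $\gamma\le1\le B$ and $\|A\|_2,\|A'\|_2\le B$.
\begin{enumerate}[(i)]
\item Every thinning satisfies $\|\hat A\|_2^2\le6\|A\|_2^2$.
\item The random thinning fails to be $\gamma$-accurate with probability at most $84B^4/(K\gamma^2)$. If this number is at most $1$, a $\gamma$-accurate thinning can be found deterministically, in time polynomial in $K$ and the sizes of the cells.
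\item For a $\gamma$-accurate thinning, all $m,k\ge4$, and every marked corner,
\[
|\hat A|_{m,k}^2\le|A|_{m,k}^2+\gamma,\qquad \cn{\hat A}^8\le\cn A^8+15B^6\gamma .
\]
\item For a $\gamma$-accurate thinning, $\hat A\boxplus\hat A'-A\boxplus A'=D_1\boxplus D_2$ for some cells with $|D_1|_{m,k},|D_2|_{m,k}\le\sqrt\gamma$ for all $m,k\ge4$.
\end{enumerate}
Parts (i) and (iii) also hold for $A'$.
\end{lemma}

\begin{proof}
We have $p_i\ge(\alpha_i+\alpha'_i)/6$, so $\sum_i\rho_i\alpha_i\le6$. This is (i).

For (ii), scale both cells to have norm $1$ and list the seven arrays as one vector. Its squared norm is at most $7\max(\alpha_i,\alpha_i')^2$, so Lemma~\ref{lemMaurey} applies with $V\le84$. Undoing the scaling multiplies each error by at most $B^2$. Now use Markov's inequality.

For (iii), note that $\hat A\boxplus\hat A\mir=\sum_i\rho_iA_i\otimes A_i$. By Lemma~\ref{lemChess},
\[
|\hat A|_{m,k}^2=|\hat A\boxplus\hat A\mir|_{m/2,k}\le|A\boxplus A\mir|_{m/2,k}+\gamma=|A|_{m,k}^2+\gamma .
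\]
In the pillow of $A$, the right legs group the eight copies into four pairs. If the marked corner is on the left side, a pair shares no other bond. If it is on the right side, a pair also shares its bottom legs or its top legs. In either case the pillow is a network of four arrays, none joined to itself, and each is the sum of one of the tracked families. Each has norm at most $B^2$ and changes by at most $\gamma$. The value therefore changes by at most $(B^2+\gamma)^4-B^8\le15B^6\gamma$.

For (iv), regard the difference as a matrix between the three outer legs of $A$ and those of $A'$. Let $U\Sigma V^T$ be its singular value decomposition, and take $D_1=U\Sigma^{1/2}$ and $D_2=\Sigma^{1/2}V^T$. Then
\[
|D_1|_{m,k}^2\le\|D_1\boxplus D_1\mir\|_2=\|\Sigma\|_2\le\gamma,
\]
and likewise for $D_2$.
\end{proof}

\section{Counting and sampling with finite central charge}\label{secAlg}

Regard the face weight $w$ as a cell. The index of a leg is the pair of spins on that side, and the entry is zero unless the four pairs agree at the corners. Reflection symmetry gives $Z_{m,k}(w)=Z_{m,k}$.

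We may assume $n\ge8$. Let $2^J\le n<2^{J+1}$.

\begin{algorithm}\label{algMain}
Let $K$ be given. Split $\Z/n\Z$ into $2^J$ intervals of length $1$ or $2$. This presents $Z_{n,n}$ as a $2^J\times2^J$ torus of cells, each made of at most four faces. For $s=1,\dots,J-2$:
\begin{enumerate}
\item Merge the cells in $2\times2$ blocks.
\item Thin the bonds of the resulting torus one at a time.
\end{enumerate}
Return the value $\hat Z$ of the final $4\times4$ torus. If a cell ever vanishes, return $0$.
\end{algorithm}

For $K\ge q^4$, every leg has at most $K^2$ values at all times. The running time is therefore polynomial in $n$ and $K$.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
The choices made by the algorithm do not change if $w$ is multiplied by a constant. For the analysis we may thus assume $\kappa=1$. Lemma~\ref{lemChess}(iii) and~\eqref{eqFCC} give
\begin{equation}\label{eqw}
|w|_{m,k}\ge1,\qquad |w|_{2^j,\infty},\ |w|_{\infty,2^j}\le e^{c/4^j}\quad(j\ge2).
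\end{equation}
In particular $Z_{n,n}\ge1$. Let $C_0\ge1$ bound the corner norms of all rectangles of faces with sides at most $2$. Set
\[
C_1=e^{1+c/4},\qquad B=36\,C_0^4C_1^{16J},\qquad \delta=\frac1{2n^2},\qquad \gamma=\frac{\eps}{30n^2B^{16}} .
\]
Then $15B^6\gamma\le\delta$, and $B$ is polynomial in $n$. Take $K$ to be a power of two, polynomial in $n/\eps$, that is at least $q^4$ and at least $84B^4n^2/(\eps\gamma^2)$.

\emph{Bounds on the cells.} We claim that, as long as all thinnings so far have been $\gamma$-accurate, every cell $A$ at stage $s$ satisfies
\begin{align}
|A|_{m,k}&\le e^{\delta t_s}\,|w|_{2^sm,2^sk}^{4^{s+1}}\qquad(m,k\ge4),\label{eqInd1}\\
\cn A&\le C_0C_1^{4s}\qquad\text{(for every corner)},\label{eqInd2}
\end{align}
and $\|A\|_2\le B$ if $s\ge1$. Here $t_0=0$ and $t_s=4t_{s-1}+4$, so $t_s\le2\cdot4^s\le2n^2$.

At stage $0$ these bounds follow from Lemma~\ref{lemChess} and the choice of $C_0$. Suppose they hold at stage $s-1$. By~\eqref{eqw} and~\eqref{eqInd1}, the cells at that stage have $|\cdot|_{4,\infty}$ and $|\cdot|_{\infty,4}$ norms at most $C_1$. Lemmas~\ref{lemChess}(ii) and~\ref{lemCorner} then give three bounds for a newly merged cell. It satisfies~\eqref{eqInd1} with $4t_{s-1}$ in place of $t_s$, its corner norms are at most $C_0C_1^{4s-1}$, and its Euclidean norm is at most $B/36$.

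The cell is then thinned on four legs. By Lemma~\ref{lemBond}(i), its Euclidean norm stays at most $B$. All our upper bounds are at least $1$, so by Lemma~\ref{lemBond}(iii) each thinning increases the other two bounds by a factor of at most $e^\delta$. Since $e^{4\delta}\le C_1$, the claim follows.

The same induction without thinning shows that a square of $2^{J-1}\times2^{J-1}$ faces has Euclidean norm at most $B$. Four such squares form a torus, so
\begin{equation}\label{eqTorusBound}
Z_{2^J,2^J}\le B^4 .
\end{equation}

\emph{The error of one thinning.} At stage $s$ the torus has $M\times M$ cells, where $M=2^{J-s}\ge4$. A $\gamma$-accurate thinning changes its value by the value of a torus in which two cells are replaced by $D_1$ and $D_2$. By Lemmas~\ref{lemChess}(i) and~\ref{lemBond}(iv), together with~\eqref{eqInd1} and~\eqref{eqTorusBound}, the change has modulus at most
\[
\gamma\,\Big(e^{\delta t_s}|w|_{2^J,2^J}^{4^{s+1}}\Big)^{M^2}\le e\,\gamma\,Z_{2^J,2^J}^4\le e\,\gamma B^{16}.
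\]
There are at most $n^2$ thinnings. If all are accurate, then $|\hat Z-Z_{n,n}|\le\eps\le\eps Z_{n,n}$.

\emph{Counting.} By Lemma~\ref{lemBond}(ii), an accurate thinning can be chosen deterministically at each step. This gives the FPTAS.

\emph{Sampling.} Use random thinnings. With probability at least $1-\eps$ all are accurate. For a spin configuration $x$, let $\hat F(x)$ be its weight times the multipliers of its restrictions to all thinned bonds, with $\hat F(x)=0$ if some restriction was discarded. Then $\sum_x\hat F(x)=\hat Z$. Each multiplier has conditional mean $1$ given the earlier steps, so $\E\hat F(x)$ is the weight of $x$.

To sample from $\hat F/\hat Z$, first draw the bond indices of the final torus with probability proportional to their weight. Then, inside each merged cell, draw the four inner bonds given the outer ones, and continue down to the faces. Each draw has polynomially many outcomes, whose weights are known and non-negative. By Lemma~\ref{lemSample}, the total variation error is at most $3\eps$. Replacing $\eps$ by $\eps/3$ completes the proof.
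\end{proof}

\section{Cylinder free energies}\label{secBaxter}

The functional equation in this section is due to Baxter and Pearce~\cite{BP82}. Its conversion into integral equations follows Kl\"umper and Pearce~\cite{KP}, and staggered transfer matrices were treated in this way by Kl\"umper~\cite{Kl}. The conversion requires the leading eigenvalue to be free of zeros in certain strips. We prove this in Lemma~\ref{lemZero}.

\subsection{Baxter's weights}

Let $\lam=\pi/5$ and $\varphi=(1+\sqrt5)/2$. For $p\in(-1,1)$, let $\theta$ be the constant multiple of
\[
\sin u\prod_{k\ge1}(1-2p^k\cos2u+p^{2k})
\]
with $\theta(\lam)=1$. It is odd, positive on $(0,\pi)$, and satisfies $\theta(u+\pi)=-\theta(u)$. Its zeros are simple and lie on
\[
\cL=\{\zeta\in\mathbb C:\re\zeta\in\tfrac\pi2\Z\}.
\]
Put $r=\theta(2\lam)$ and $\theta_k=\theta(u+k\lam)$. Let $a,b,c,d\in\{0,1\}$ be the spins of a face, listed counterclockwise from the bottom left. Baxter's weights $W(abcd\,|\,u)$ are~\cite[Chapter~14]{BaxBook}
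\begin{equation}\label{eqW}
\begin{gathered}
W(0000)=\theta_2/r,\qquad W(1010)=\theta_1,\qquad W(0101)=\theta_3/r,\\
W(1000)=W(0010)=\theta_4,\qquad W(0100)=W(0001)=\theta_0/\sqrt r,
\end{gathered}
\end{equation}
and all other weights are zero. Replacing $u$ by $\lam-u$ turns $\theta_k$ into $\theta_{4-k}$, so
\begin{equation}\label{eqCross}
W(abcd\,|\,\lam-u)=r^{(a+c-b-d)/2}\,W(badc\,|\,u).
\end{equation}

At $u=\lam/2$ the weight $r^{(b+d-a-c)/4}W(abcd)$ has all the symmetries of the square, and the prefactor cancels around a ring. These weights, for $p\in(-1,1)$, are the interacting hard squares of Theorem~\ref{thmTri}. The tricritical point is $p=0$.

At $u=-\lam$ we have $W(1010)=0$, and the other allowed faces satisfy
\begin{equation}\label{eqHexW}
|W(abcd\,|-\lam)|=r^{-1+2(a+c)+(b+d)/2}.
\end{equation}
We will see that this gives hard hexagons with $z=r^5$. Every $z>0$ arises in this way. Indeed, with the Legendre symbol,
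\[
\log r=\log\varphi+\sqrt5\sum_{k\ge1}\Big(\frac k5\Big)\frac{p^k}{k(1-p^k)} .
\]
After multiplication by $1-|p|$, the sum has a positive limit as $p\to1$ and a negative limit as $p\to-1$. Since $z_c=\varphi^5$, a fugacity $z\ne z_c$ has $p\neq0$.

\subsection{The functional equation}

Let $N$ be a positive multiple of $4$. For independent sets $\sigma,\sigma'$ of the $N$-cycle and $\zeta\in\mathbb C$, define
\[
T(\zeta)_{\sigma,\sigma'}=\prod_{j=1}^NW(\sigma_j\sigma_{j+1}\sigma'_{j+1}\sigma'_j\,|\,\zeta+\xi_j),
\]
where $\xi_1,\dots,\xi_N$ are fixed shifts. We use one standard result without proof: \emph{the matrices $T(\zeta)$ commute for all $\zeta$}. It follows from the star--triangle relation for~\eqref{eqW}; see~\cite[Chapters~13 and~14]{BaxBook} and~\cite{ABF}. The shifts are allowed because the third face in that relation depends only on the difference of the other two parameters.

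\begin{lemma}\label{lemFE}
With $\Phi(\zeta)=\prod_j\theta(\zeta+\xi_j)$,
\[
T(\zeta)T(\zeta+\lam)=\Phi(\zeta+\lam)\Phi(\zeta+4\lam)\,\mathrm{Id}+\Phi(\zeta)\,T(\zeta-2\lam).
\]
\end{lemma}

\begin{proof}
We give the argument of~\cite{BP82} to show that it permits shifts. The three-term identity for theta functions gives
\begin{equation}\label{eqTheta}
r^2\theta_{k-1}\theta_{k+1}-\theta_{k-2}\theta_{k+2}=r\theta_k^2 .
\end{equation}
An entry of $T(\zeta)T(\zeta+\lam)$ is the trace of a product of matrices $S$, one for each column. They are indexed by the middle spins on the two sides of the column. Label each side by its bottom and top spins. The middle spin can be $0$ or $1$ if the label is $00$, and must be $0$ otherwise. Take $u=\zeta+\xi_j$, $x=(1,-\sqrt r)^T$, and $y=(\sqrt r,1)$. The non-zero matrices, indexed by their left and right labels, are
\begin{gather*}
S_{00,00}=\begin{pmatrix}\theta_2\theta_3/r^2&\theta_1\theta_4/\sqrt r\\-\theta_0^2/\sqrt r&0\end{pmatrix},\qquad
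S_{00,11}=\begin{pmatrix}-\theta_0^2/\sqrt r\\ \theta_2\theta_3/r\end{pmatrix},\qquad
S_{11,00}=\frac{\theta_1\theta_4}r\,y,\\
S_{00,10}=\frac{\theta_0\theta_3}{r^{3/2}}\,x,\qquad
S_{10,00}=\Big(\frac{\theta_3\theta_4}r,\ \frac{\theta_1^2}{\sqrt r}\Big),\qquad
S_{10,01}=-\theta_0\theta_4,\\
S_{00,01}=-\frac{\theta_0\theta_2}r\,x,\qquad
S_{01,00}=\Big(\frac{\theta_1\theta_2}{r^{3/2}},\ \frac{\theta_4^2}r\Big),\qquad
S_{01,10}=\frac{\theta_0\theta_1}r .
\end{gather*}
From~\eqref{eqTheta} and $\theta_{k+5}=-\theta_k$ we get
\begin{gather*}
S_{00,00}\,x=\frac{\theta_0^2}r\,x,\qquad S_{10,00}\,x=-r\theta_0\theta_2,\qquad S_{01,00}\,x=\sqrt r\,\theta_0\theta_3,\\
y\,S_{00,00}=\theta_1\theta_4\,y,\qquad y\,S_{00,11}=r\theta_1\theta_4 .
\end{gather*}
Assign the span of $x$ to the label $00$, the whole space to $10$ and $01$, and the zero space to $11$. Since $yx=0$, the matrices respect these subspaces. The trace is thus the sum of the traces on the subspaces and on the quotients.

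On the subspaces, a column acts as $\theta_0W(abcd\,|\,u-2\lam)$, with an extra factor $-r$ for $S_{10,00},S_{01,00}$ and $-1/r$ for $S_{00,10},S_{00,01}$. The quotients are non-zero only at $00$ and $11$. There a column acts as $\theta_1\theta_4$, with an extra factor $r$ for $S_{00,11}$ and $1/r$ for $S_{11,00}$. The extra factors cancel around the ring, and the two traces are the two stated terms.
\end{proof}

\subsection{The leading eigenvalue}

From now on take $\xi_j=u$ for odd $j$ and $\xi_j=\lam-u$ for even $j$, where $u\in[-\lam,\lam/2]$. By~\eqref{eqCross}, alternate columns are mirror images, up to conjugation of $T(0)$ by a positive diagonal matrix.

The matrix $T(0)$ is non-negative. This is clear for $u\ge0$. For $u<0$, an odd column has sign $(-1)^{\sigma_{j+1}+\sigma'_j}$ and an even column has sign $(-1)^{\sigma_j+\sigma'_{j+1}}$, and the product of these signs is $1$. At $u=-\lam$ the forbidden diagonals are the diagonal edges of the rectangular torus. Each vertex lies on two of them, so~\eqref{eqHexW} gives
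\begin{equation}\label{eqHexTrace}
Z^{\rm hex}_{n,N}=r^{nN}\Tr T(0)^n,\qquad z=r^5 .
\end{equation}

If $u\ne0$, the row and column of the empty set are positive, so $T(0)$ is primitive. If $u=0$, a non-zero entry requires all even spins of $\sigma$ and all odd spins of $\sigma'$ to have one common value. Then $\Tr T(0)^n$ counts the independent sets of an $n$-cycle, and the non-zero eigenvalues are $\varphi$ and $-1/\varphi$. The leading eigenvalue is therefore simple and positive for every $u$.

By commutativity, the leading left eigenvector of $T(0)$ is an eigenvector of every $T(\zeta)$. Its eigenvalue $\Lambda(\zeta)$ is entire, $\pi$-periodic, real on the real axis, and jointly continuous in $u$ and $\zeta$. It is also even. Indeed, by~\eqref{eqCross} the reflection $j\mapsto-j$ conjugates $T(\zeta)$ to $T(-\zeta)$, and so it preserves the leading eigenspace of $T(0)$.

Put $v=u+2\lam$ and $f(\zeta)=[\theta(\zeta+v)\theta(\zeta-v)]^{N/2}$, so that $\Phi(\zeta)=f(\zeta-2\lam)$. For $\zeta\in\cL$ and real $a$, the symmetries just listed give $\Lambda(\zeta-a)=\overline{\Lambda(\zeta+a)}$. The same holds for $f$, and $f\ge0$ on $\cL$ because $N/2$ is even. Lemma~\ref{lemFE} becomes
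\begin{equation}\label{eqStar}
|\Lambda(\zeta\pm\lam/2)|^2=|f(\zeta+3\lam/2)|^2+f(\zeta+\pi/2)\,\Lambda(\zeta+\pi/2),\qquad\zeta\in\cL .
\end{equation}

Suppose that $p\ne0$, and define $h>0$ by $e^{-2h}=p^{10}$. Then $\theta(\zeta+ih)=Ce^{-20i\zeta}\theta(\zeta)$ for a constant $C\ne0$. This multiplier is unchanged when $\zeta$ is shifted by $\lam$. As $\sum_j\xi_j=N\lam/2$, both $\Lambda$ and $f$ are multiplied by $C^Ne^{-20iN\zeta}$ under $\zeta\mapsto\zeta+ih$.

\begin{lemma}\label{lemZero}
Let $p\neq0$ and $u\in[-\lam,\lam/2]$. Then $\Lambda$ is positive on $\cL$ and has no zero at distance at most $\lam/2$ from $\cL$.
\end{lemma}

\begin{proof}
We show that the set of $u$ with this property is non-empty, open, and closed.

Take $u=0$. The leading left eigenvector lies in the row space of $T(0)$, which is spanned by two vectors. One is the indicator of the state $\sigma^*$ with all odd sites occupied. The other is $r^{-|\sigma|/2}$ on states with all odd sites empty, and zero elsewhere. Multiply by $T(\zeta)$ and evaluate at $\sigma^*$. The first vector gives $0$. For the second, the sum factors over the even sites, and by~\eqref{eqTheta} each factor equals
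\[
-\frac{\theta(\zeta)^2}{\sqrt r}+\frac{\theta(\zeta+2\lam)\theta(\zeta+3\lam)}{r^{3/2}}=\sqrt r\,\theta(\zeta+\lam)\theta(\zeta+4\lam).
\]
Since $\Lambda(0)=\varphi$, it follows that $\Lambda(\zeta)=\varphi\,[\theta(\zeta+\lam)\theta(\zeta-\lam)]^{N/2}$. This is positive on $\cL$, and its zeros are at distance $\lam$ from $\cL$.

The zero set of $\Lambda$ has periods $\pi$ and $ih$, and $\Lambda$ is real on $\cL$. Openness therefore follows from compactness and continuity.

At a limit of such parameters, Hurwitz's theorem excludes zeros at distance less than $\lam/2$ from $\cL$. In particular $\Lambda>0$ on $\cL$. The zeros of $f$ lie on $\cL\pm v$. Hence the second term on the right of~\eqref{eqStar} is positive unless $v=\pi/2$, and in that case the first term is positive. This excludes zeros at distance exactly $\lam/2$.
\end{proof}

\subsection{Finite-size corrections}

Write $\Lambda_N$ for the leading eigenvalue $\Lambda(0)$.

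\begin{prop}\label{propFS}
Let $p\ne0$. For each $u\in\{-\lam,\lam/2\}$ there is a constant $\kappa_0>0$ such that, for all multiples $N$ of $4$,
\[
0\le\log\Lambda_N-N\log\kappa_0\le
\begin{cases}e^{-\eta N}&\text{if }u=-\lam,\\ 2/N&\text{if }u=\lam/2,\end{cases}
\]
where $\eta>0$ depends only on $p$.
\end{prop}

\begin{proof}
The meromorphic function
\[
Y(\zeta)=\frac{f(\zeta)\Lambda(\zeta)}{f(\zeta+\lam)f(\zeta-\lam)}
\]
has periods $\pi$ and $ih$, and it is non-negative on $\cL$. By~\eqref{eqStar},
\begin{equation}\label{eqY}
|Y(\zeta\pm\lam/2)|^2=1+Y(\zeta+\pi/2),\qquad\zeta\in\cL .
\end{equation}
We apply the Poisson--Jensen formula to $Y$ in the strips of width $\lam$ centered on the lines of $\cL$. Seen from the center line, harmonic measure has density $\nu(x)=1/(2\lam\cosh(\pi x/\lam))$ on each side. The Green function between two points of the center line at distance $x$ is $-\log\tanh(\pi x/2\lam)$. For $\zeta\in\cL$ define
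\[
(\cS g)(\zeta)=\int_{\mathbb R}\nu(x)\,g(\zeta+\pi/2+ix)\,dx,\qquad
G(\zeta)=-\sum_{\substack{\theta(\omega)=0\\ \re\omega=\re\zeta}}\log\tanh\frac{\pi|\zeta-\omega|}{2\lam}.
\]
The operator $\cS$ is positive and has mass $1/2$. It maps periodic, locally integrable functions to bounded continuous ones. The function $G$ is non-negative. On the imaginary axis it is at least some constant $2\eta>0$, since $\theta$ vanishes on $ih\Z$.

Let $u=-\lam$. Then
\[
Y(\zeta)=\frac{\Lambda(\zeta)}{\theta(\zeta)^N}\left[\frac{\theta(\zeta+\lam)\theta(\zeta-\lam)}{\theta(\zeta+2\lam)\theta(\zeta-2\lam)}\right]^{N/2}.
\]
By Lemma~\ref{lemZero}, $Y$ has no zeros in the open strips. Its poles there are the zeros of $\theta$, each of order $N$. Poles on the boundary give only integrable logarithmic singularities. With~\eqref{eqY}, we obtain
\[
\log Y=NG+\cS\log(1+Y)=NG+\cS\log Y+\cS\log(1+1/Y)
\]
on $\cL$. Iteration gives $\log Y=N\Gamma+E$, where
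\[
\Gamma=\sum_{k\ge0}\cS^kG,\qquad E=\sum_{k\ge1}\cS^k\log(1+1/Y)\ge0 .
\]
We have $\Gamma\ge G+\cS G\ge\eta$ on all of $\cL$. Hence $Y\ge e^{\eta N}$, and so $E\le e^{-\eta N}$. The function $(\log\Lambda-E)/N$ is continuous on $\cL$. By the formula for $Y$ it is independent of $N$ away from the poles, and thus everywhere. Let $\log\kappa_0$ be its value at $0$.

Now let $u=\lam/2$. Then
\[
Y(\zeta)=\Lambda(\zeta)\left[\frac{\theta(\zeta+\pi/2)}{\theta(\zeta+3\lam/2)\theta(\zeta-3\lam/2)}\right]^N .
\]
This has no poles in the closed strips, and
\[
\log Y(\zeta)=-NG(\zeta+\pi/2)+E(\zeta),\qquad E=\cS\log(1+Y)\ge0 .
\]
It follows that $\log\Lambda_N=N\log\kappa_0+E(0)$ for a constant $\kappa_0$. The maximum $y_0$ of $Y$ on $\cL$ satisfies $y_0\le\sqrt{1+y_0}$, so $y_0\le\varphi$ and $e^E\le\varphi$. Keeping only the zero $\omega=0$ in $G$ gives $Y(\pi/2+ix)\le\varphi\,|\tanh(\pi x/2\lam)|^N$. The substitution $t=\tanh(\pi x/2\lam)$ then yields
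\[
E(0)\le\frac\varphi\pi\int_{-1}^1\frac{|t|^N}{1+t^2}\,dt\le\frac2N .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmTri}]
At $u=\lam/2$ all shifts are equal and $T(0)$ is the symmetric transfer matrix of the model, so $\tau_N=\Lambda_N$. For $p\ne0$ and multiples $N,N'$ of $4$, Proposition~\ref{propFS} gives
\[
\frac{\log\tau_N}N\le\frac{\log\tau_{N'}}{N'}+\frac2{N^2}.
\]
By continuity this also holds at $p=0$. Letting $N'\to\infty$ proves~\eqref{eqFCC} with $c=2$, and Theorem~\ref{thmMain} applies.
\end{proof}

\section{Counting and sampling hard hexagons}\label{secHex}

Fix $z\ne z_c$. Let $\sigma$ be an independent set on an odd line and $\sigma'$ an independent set on an adjacent line. Put $M_{\sigma,\sigma'}=z^{(|\sigma|+|\sigma'|)/2}$ if their union is independent, and $M_{\sigma,\sigma'}=0$ otherwise. The matrix $R=MM^T$ is non-negative and positive semidefinite, and
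\[
Z^{\rm hex}_{n,m}=\Tr R^{m/2}.
\]

\begin{lemma}\label{lemRank}
There is a positive integer $k=O(\log n)$ such that $\Tr R^{2k}\le B\|R\|^{2k}$, where $B=n^{O(1)}$.
\end{lemma}

\begin{proof}
Take $u=-\lam$ in Proposition~\ref{propFS} and put $\kappa_1=r\kappa_0$. The matrix $T(0)$ has at most $2^N$ eigenvalues, so~\eqref{eqHexTrace} gives
\[
Z^{\rm hex}_{n,N}\le2^N\kappa_1^{nN}\exp(ne^{-\eta N}).
\]
For a lower bound, cut the torus with parameters $(jn,N)$ into $j$ pieces of length $n$ by deleting edges. Forcing the last $N$ vertices of a piece to be empty costs a factor of at most $(1+z)^N$. The remaining configurations are valid on the torus with parameters $(n,N)$. Therefore
\[
Z^{\rm hex}_{jn,N}\le\big((1+z)^NZ^{\rm hex}_{n,N}\big)^j .
\]
Take $j$th roots and let $j\to\infty$. The lower bound in Proposition~\ref{propFS} gives $\kappa_1^{nN}\le(1+z)^NZ^{\rm hex}_{n,N}$. Letting $N\to\infty$ then shows that $\|R\|^{1/2}\ge\kappa_1^n/(1+z)$. With $N=4k$ we conclude that
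\[
\frac{\Tr R^{2k}}{\|R\|^{2k}}\le(2+2z)^{4k}\exp(ne^{-4\eta k}).
\]
Choose $k=\lceil(\log n)/(4\eta)\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmHex}]
Take $k$ and $B$ from Lemma~\ref{lemRank}. Call a strip or torus \emph{narrow} if it has $O(k)$ lines. On a narrow graph, with any spins prescribed, dynamic programming along the lines counts and samples exactly in time $2^{O(k)}n^{O(1)}$. This settles the case $m<8k$.

Otherwise write $m/2=2kt+j$ with $t\ge2$ and $0\le j<2k$. For the analysis, scale $R$ to have norm $1$, and put $H=R^{2k}$. The scaled partition function is $Z=\Tr(H^tR^j)\ge1$. If $x_\sigma$ denotes column $\sigma$ of $R^k$, then
\[
H=\sum_\sigma x_\sigma x_\sigma^T .
\]
We thin this sum with probabilities $p_\sigma=H_{\sigma,\sigma}/\Tr H>0$, and write $\hat H=\sum_\sigma\rho_\sigma x_\sigma x_\sigma^T$. Since $\|x_\sigma x_\sigma^T\|_2=H_{\sigma,\sigma}$, Lemma~\ref{lemMaurey} has $V=(\Tr H)^2\le B^2$.

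Let $\gamma=\eps/(12mB)$, and suppose that $\|\hat H_i-H\|_2\le\gamma$ for $i=1,\dots,t$. Each $\hat H_i$ then has operator norm at most $1+\gamma$ and Euclidean norm at most $2B$. Replace the copies of $H$ one at a time. In each error term, bound the difference and one other factor in Euclidean norm, and the remaining factors in operator norm. For $\hat Z=\Tr(\hat H_1\cdots\hat H_tR^j)$ this gives
\[
|\hat Z-Z|\le2tB\gamma(1+\gamma)^t\le\eps Z .
\]
Moreover,
\begin{equation}\label{eqCycle}
\hat Z=\sum_{\sigma_1,\dots,\sigma_t}\Big(\prod_{i=1}^t\rho^{(i)}_{\sigma_i}\Big)H_{\sigma_1,\sigma_2}\cdots H_{\sigma_{t-1},\sigma_t}\,(HR^j)_{\sigma_t,\sigma_1}.
\end{equation}
This is the trace of a product of non-negative matrices of size at most $K$. Their entries are given by partition functions of narrow strips, so $\hat Z$ can be computed in polynomial time. Take $K=\lceil mB^2/(\eps\gamma^2)\rceil$.

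\emph{Sampling.} The law $(p_\sigma)$ is the marginal of one line in the torus with $4k$ lines, so we can draw from it. Use $t$ independent random thinnings. By Markov's inequality, all have error at most $\gamma$ with probability at least $1-\eps$. Draw $(\sigma_1,\dots,\sigma_t)$ with probability proportional to its term in~\eqref{eqCycle}, and fill in the strips between these lines exactly. This samples from an unbiased reweighting of the model, and Lemma~\ref{lemSample} bounds the error by $3\eps$.

\emph{Counting.} The index set is exponentially large, so we choose each draw implicitly. Let $\Delta$ be the sum of $x_\sigma x_\sigma^T/p_\sigma-H$ over the draws made so far, and put
\[
g(\sigma)=\Tr\big[(x_\sigma x_\sigma^T-p_\sigma H)\Delta\big].
\]
Then $\sum_\sigma g(\sigma)=0$. The function $g$ is a computable linear combination of $H_{\sigma,\sigma}$, of $(H^2)_{\sigma,\sigma}$, and of the products $H_{\sigma',\sigma}H_{\sigma,\sigma'}$ for earlier draws $\sigma'$. Summing any of these over all $\sigma$ with a prescribed prefix gives a partition function on a narrow graph. We can therefore fix the spins of $\sigma$ one at a time, keeping the prefix feasible and the sum of $g$ non-positive. This finds $\sigma$ with $g(\sigma)\le0$.

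With this draw, $\|\Delta\|_2^2$ increases by at most $\|x_\sigma x_\sigma^T/p_\sigma-H\|_2^2\le4B^2$. After $K$ draws,
\[
\|\hat H-H\|_2=\|\Delta\|_2/K\le2B/\sqrt K\le\gamma .
\]
Using this $\hat H$ in all $t$ positions of~\eqref{eqCycle} gives the FPTAS.
\end{proof}

\begin{remark}\label{remBits}
For rational parameters the algorithms have polynomial bit complexity. Square roots are avoided by keeping multipliers on the bonds and fugacities on the lines. In Algorithm~\ref{algMain} the multipliers are dyadic with $O(\log K)$ bits, and each entry of a cell is a sum of products of at most $n^2$ weights and $n^2$ multipliers. In Section~\ref{secHex} the multipliers are ratios of partition functions of narrow graphs, times $N_i/K$. Efficiently computable irrational parameters can first be rounded down to inverse polynomial relative accuracy. Since all weights are non-negative, this preserves the upper bounds on norms and changes the other estimates by bounded factors.
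\end{remark}

\section{Conclusions}\label{secConc}

Our results concern two-dimensional tori. They do not address \#BIS, and Theorem~\ref{thmMain} applies to a given model only once~\eqref{eqFCC} is known for it. We close with two limitations of the method.

\subsection{Critical hard hexagons}

Theorem~\ref{thmHex} excludes $z_c$, where the exponential estimate in Proposition~\ref{propFS} is not available. Theorem~\ref{thmMain} does not apply there either, because no two lattice lines of the triangular lattice are perpendicular.

\begin{openprob}
Find an analogue of Lemma~\ref{lemCorner} for triangular cells, and use it to sample hard hexagons at $z_c$ in polynomial time.
\end{openprob}

\subsection{Higher dimensions}

The Euclidean norm of a square is polynomial because a square has only four corners. For a cube one expects a contribution from every unit length of its edges, and hence an exponential norm. Thinning alone should therefore not suffice in three dimensions.

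\begin{openprob}
For reflection symmetric models on $\Z^d$ with $d\ge3$, do exponentially small finite-size corrections imply an efficient sampling algorithm on the torus?
\end{openprob}

\begin{thebibliography}{99}

\bibitem{Affleck} I.~Affleck. Universal term in the free energy at a critical point and the conformal anomaly. \emph{Phys. Rev. Lett.} 56 (1986), 746--748.

\bibitem{ABF} G.~E. Andrews, R.~J. Baxter, and P.~J. Forrester. Eight-vertex SOS model and generalized Rogers--Ramanujan-type identities. \emph{J. Stat. Phys.} 35 (1984), 193--266.

\bibitem{ALVV} I.~Arad, Z.~Landau, U.~Vazirani, and T.~Vidick. Rigorous RG algorithms and area laws for low energy eigenstates in 1D. \emph{Comm. Math. Phys.} 356 (2017), 65--105.

\bibitem{Bax80} R.~J. Baxter. Hard hexagons: exact solution. \emph{J. Phys. A} 13 (1980), L61--L70.

\bibitem{BaxBook} R.~J. Baxter. \emph{Exactly Solved Models in Statistical Mechanics}. Academic Press, 1982.

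\bibitem{BP82} R.~J. Baxter and P.~A. Pearce. Hard hexagons: interfacial tension and correlation length. \emph{J. Phys. A} 15 (1982), 897--910.

\bibitem{BP83} R.~J. Baxter and P.~A. Pearce. Hard squares with diagonal attractions. \emph{J. Phys. A} 16 (1983), 2239--2255.

\bibitem{BCN} H.~W.~J. Bl\"ote, J.~L. Cardy, and M.~P. Nightingale. Conformal invariance, the central charge, and universal finite-size amplitudes at criticality. \emph{Phys. Rev. Lett.} 56 (1986), 742--745.

\bibitem{BCHPT} C.~Borgs, J.~Chayes, T.~Helmuth, W.~Perkins, and P.~Tetali. Efficient sampling and counting algorithms for the Potts model on $\Z^d$ at all temperatures. \emph{STOC} 2020.

\bibitem{CW} N.~J. Calkin and H.~S. Wilf. The number of independent sets in a grid graph. \emph{SIAM J. Discrete Math.} 11 (1998), 54--60.

\bibitem{CP} J.~L. Cardy and I.~Peschel. Finite-size dependence of the free energy in two-dimensional critical systems. \emph{Nuclear Phys. B} 300 (1988), 377--392.

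\bibitem{CL} D.~Conlon and J.~Lee. Finite reflection groups and graph norms. \emph{Adv. Math.} 315 (2017), 130--165.

\bibitem{Ferris} A.~J. Ferris. Unbiased Monte Carlo for the age of tensor networks. arXiv:1507.00767.

\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H. Lieb, and B.~Simon. Phase transitions and reflection positivity.~I. \emph{Comm. Math. Phys.} 62 (1978), 1--34.

\bibitem{GL} R.~Gheissari and E.~Lubetzky. Mixing times of critical two-dimensional Potts models. \emph{Comm. Pure Appl. Math.} 71 (2018), 994--1046.

\bibitem{GZ} H.~Guo and X.~Zhang. Approximating spin systems on planar graphs. arXiv:2608.06172.

\bibitem{HPR} T.~Helmuth, W.~Perkins, and G.~Regts. Algorithmic Pirogov--Sinai theory. \emph{Probab. Theory Related Fields} 176 (2020), 851--895.

\bibitem{JL} I.~Jauslin and J.~L. Lebowitz. High-fugacity expansion, Lee--Yang zeros, and order-disorder transitions in hard-core lattice systems. \emph{Comm. Math. Phys.} 364 (2018), 655--682.

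\bibitem{JS} M.~Jerrum and A.~Sinclair. Polynomial-time approximation algorithms for the Ising model. \emph{SIAM J. Comput.} 22 (1993), 1087--1116.

\bibitem{Kl} A.~Kl\"umper. Free energy and correlation lengths of quantum chains related to restricted solid-on-solid lattice models. \emph{Ann. Physik} 1 (1992), 540--553.

\bibitem{KP} A.~Kl\"umper and P.~A. Pearce. Analytic calculation of scaling dimensions: tricritical hard squares and critical hard hexagons. \emph{J. Stat. Phys.} 64 (1991), 13--76.

\bibitem{LN} M.~Levin and C.~P. Nave. Tensor renormalization group approach to two-dimensional classical lattice models. \emph{Phys. Rev. Lett.} 99 (2007), 120601.

\bibitem{LY} J.~Liu and Y.~Yin. Approximating \#BIS in $\exp(\tilde O(n^{1/3}))$ time. arXiv:2611.06657.

\bibitem{LS} E.~Lubetzky and A.~Sly. Critical Ising on the square lattice mixes in polynomial time. \emph{Comm. Math. Phys.} 313 (2012), 815--836.

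\bibitem{Pisier} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle} 1980--1981, \'Ecole Polytechnique.

\bibitem{SSSY} A.~Sinclair, P.~Srivastava, D.~\v Stefankovi\v c, and Y.~Yin. Spatial mixing and the connective constant: optimal bounds. \emph{Probab. Theory Related Fields} 168 (2017), 153--197.

\bibitem{Weitz} D.~Weitz. Counting independent sets up to the tree threshold. \emph{STOC} 2006.

\bibitem{Xie} Z.~Y. Xie, J.~Chen, M.~P. Qin, J.~W. Zhu, L.~P. Yang, and T.~Xiang. Coarse-graining renormalization by higher-order singular value decomposition. \emph{Phys. Rev. B} 86 (2012), 045139.

\end{thebibliography}

\end{document}
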